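\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cP}{{\cal P}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cL}{{\cal L}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Asymptotic dynamics of AdS$_3$ gravity with any number of asymptotic regions}\\[4ex]
{\bf ABSTRACT}
\end{center}

\noindent
AdS$_3$ gravity and its $\mathfrak{sl}(N,\mathbb R)$ higher-spin extensions are reduced to a local two-dimensional field theory for every spatial topology with boundary other than the disk. Each chirality becomes a Toda theory (Liouville theory for pure gravity) on a trivalent ribbon graph whose faces are the asymptotic boundaries. The Toda field is the gauge invariant part of the Wilson line between the two boundary points that face each other across an edge. Each vertex carries an explicit first-order kinetic term and a positive exponential potential. No holonomy variables or matching conditions have to be added. The equivalence is global. Smooth solutions on the graph exist for all times and correspond one-to-one to the points of an open and closed sector of the Chern-Simons phase space, with the same symplectic form and Hamiltonian. For pure gravity this is the sector of multi-boundary black holes of any genus with arbitrary boundary gravitons.

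\tableofcontents

\section{Introduction}

With the boundary conditions of \cite{BH}, the Chern-Simons formulation of AdS$_3$ gravity \cite{CS} reduces to Liouville theory, as long as zero modes are ignored \cite{CHD}. Henneaux, Merbis and Ranjbar restored the zero modes when space is an annulus \cite{HMR}. For each $SL(2,\mathbb R)$ factor they found two chiral bosons, one on each boundary, coupled to a dynamical holonomy whose conjugate momentum is related to a radial Wilson line. They noted that a B\"acklund transformation turns this system into a Liouville model, and they left the case of more boundaries open. The Liouville form of the two-sided theory was developed in \cite{CJ}. The reduction on the annulus was extended to supergravity and $W_3$ gravity in \cite{MNR}.

Black holes exist for any number of asymptotic regions and any genus \cite{MB}. Their phase space consists of two copies of an infinite-dimensional Teichm\"uller space, which has been studied through pants decompositions \cite{KP}. Alekseev and Meinrenken obtained its symplectic form and global Darboux coordinates from Fenchel-Nielsen parameters \cite{AM}. Khazaeipoul and Meinrenken constructed the corresponding symplectic space for $SL(3,\mathbb R)$ \cite{KM}. In these descriptions the boundary fields are supplemented by holonomies and twists, which are non-local and whose number grows with the topology.

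We show here that all these degrees of freedom fit into one local Lagrangian field theory, for every $N$. On the annulus the boundaries can be paired point by point. On a general surface, arcs of the boundary can still be paired across the edges of a ribbon graph. The Wilson line between paired points obeys the Toda equation, as in the Hamiltonian reduction of the WZW model \cite{Feher}. What has to be found is the dynamics at the vertices, and it has to be shown that no solution is lost or gained. The result is the action \eqref{S}, which for pure gravity takes the form \eqref{S2}.

The ingredients of the vertex term are known in other contexts. Its variables and two-form are those of Penner \cite{Penner} and Fock and Goncharov \cite{FG}. Its potential was introduced by Goncharov and Shen in the study of canonical bases \cite{GS}. Our way of cutting the symplectic form follows \cite{AMal}. Chiral junctions of free bosons occur for quantum wires \cite{OCA}, and other junctions of Liouville fields were built from integrable defects in \cite{CZ}. To our knowledge, the action on a graph with vertices and its equivalence with gravity are new, already for $N=2$.

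Section \ref{sec:ab} introduces the graph in the abelian theory. Section \ref{sec:grav} states and proves the general result. Section \ref{sec:pure} specializes it to pure gravity, and Section \ref{sec:con} concludes. Three appendices contain the conventions and two technical arguments.

\section{Abelian Chern-Simons theory}\label{sec:ab}

\subsection{Ribbon graphs}\label{sec:graph}

Space is a compact connected oriented surface $\Sigma$ with $n\geq1$ boundary circles, other than the disk. Each circle has a $2\pi$-periodic coordinate $x$, increasing in the induced orientation.

Choose a trivalent ribbon graph $\Gamma$ that thickens to $\Sigma$, with positive edge lengths such that every face has perimeter $2\pi$.\footnote{Such graphs always exist. In genus zero take the theta graph ($n=3$), the tetrahedron ($n=4$), or the prism over an $(n-2)$-gon of side $2\pi/(n-2)$ and height $\pi-2\pi/(n-2)$. In positive genus, put $n$ punctures on parallel non-separating circles and complete these loops to an ideal triangulation. In the dual graph, make the edges not dual to the loops short and adjust the remaining $n$ lengths.} For the annulus, $\Gamma$ is a circle of length $2\pi$ with no vertex. We identify $\Sigma$ with a union of strips, one per edge, and triangles, one per vertex, so that $x$ is arc length along the faces. The triangles touch $\partial\Sigma$ only at their corners.

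On the universal cover $\tilde\Sigma$ the graph lifts to a planar tree $\tilde\Gamma$, and the points of $\partial\tilde\Sigma$ have a natural cyclic order. Let $x_1,x_2,x_3$ be the corners of a triangle in this order, with indices taken modulo 3. Edge $j$ crosses the side $(x_j,x_{j+1})$. To the point of this edge at distance $\sigma$ from the vertex, at time $t$, we attach the two boundary points
\be\label{xy}
x=x_j+t+\sigma\,,\qquad y=x_{j+1}+t-\sigma\,.
\ee
The same formula, with two arbitrary origins, is used on the annulus. We write $\partial_\pm=\frac12(\partial_t\pm\partial_\sigma)$, so that $\partial_+=\partial_x$ and $\partial_-=\partial_y$. A dot stands for $\partial_t$, a prime for $\partial_\sigma$, and $\kappa=k/4\pi$.

\subsection{Action}

For gauge group $\mathbb R$, a flat connection is $A=d\mu$ on $\tilde\Sigma$. The condition $A_t=A_x$ makes the boundary value of $\mu$ evolve by translation. The Wilson line across an edge, $\phi=\mu(y)-\mu(x)$, is therefore a free field. At a vertex, flatness gives $\phi_1+\phi_2+\phi_3=0$, and continuity of $A_x$ at the corners gives $\partial_+\phi_j+\partial_-\phi_{j-1}=0$. If the first relation is imposed on the fields, the second is the vertex equation of
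\be
S=\kappa\int dt\Big[\sum_{\rm edges}\int d\sigma\,\tfrac12(\dot\phi^2-\phi'^2)-\sum_{\rm vertices}\phi_1\dot\phi_2\Big].
\ee
For instance, varying $\phi_1$ at fixed $\phi_2$ gives $\phi_1'-\phi_3'-\dot\phi_2=0$, which is the case $j=1$. The vertex term sends each incoming wave into the next edge, so that waves circulate around the faces. The holonomies are sums of values of $\phi$ and integrals of $\partial_\pm\phi$. In gravity, a potential will take the place of the constraint on $\sum_j\phi_j$.

\section{Gravity and higher spins}\label{sec:grav}

\subsection{Phase space}

We treat one chirality, with $G=PSL(N,\mathbb R)$. The other is obtained by reversing the orientation of $\Sigma$. Let $\fh$, $\fn$ and $\fb=\fh\oplus\fn$ be the traceless diagonal, strictly upper triangular and traceless upper triangular matrices, and let $U=\exp\fn$. The Chevalley generators are $e_i,f_i,h_i$, the simple roots are $\alpha_i$, and $F=\sum_if_i$. Appendix \ref{app:conv} defines the antidiagonal matrix $w$ and the semigroup $U_{>0}$ of totally positive elements of $U$.

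The AdS$_3$ boundary conditions are $A_t=A_x$, with $A_x-F$ of highest weight \cite{CHD,HS}. Equivalently \cite{DS}, one allows
\be\label{bc}
A_x\in F+\fb
\ee
and treats as proper the gauge transformations with boundary values in $U$. The bundle is trivialized along $\partial\Sigma$, but the trivialization need not extend to $\Sigma$. On the resulting space $\cP$ of flat connections, the Chern-Simons action with its boundary term gives
\be\label{OH}
\Omega(\delta_1,\delta_2)=-2\kappa\int_\Sigma\tr(\delta_1A\wedge\delta_2A)\,,\qquad H=\kappa\oint_{\partial\Sigma}dx\,\tr A_x^2\,.
\ee

Write $A=g^{-1}dg$ on $\tilde\Sigma$. A point of $\cP$ is then a representation of $\pi_1(\Sigma)$ in $G$ together with a smooth equivariant map $x\mapsto g(x)U$ on $\partial\tilde\Sigma$ obeying $g^{-1}\partial_xg\in F+\fb$, up to constant left multiplication. Time evolution is $g(x)\to g(x+t)$.

\subsection{Wilson lines}

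For $\phi\in\fh$ set
\be
w_\phi=e^\phi w\,,\qquad \phi^*=-w\phi w^{-1},\qquad E_\phi=\sum_ie^{\alpha_i(\phi)}e_i\,.
\ee
Then $w_\phi^{-1}=w_{\phi^*}$ in $G$, and $w_\phi Fw_\phi^{-1}=-E_\phi$.

The Wilson line between two points of $\partial\tilde\Sigma$ is $C(x,y)=g(x)^{-1}g(y)$. We call the pair $(x,y)$ \emph{positive} if
\be
C(x,y)\in U\,w_\phi\,U\qquad\text{for some }\phi=\phi(x,y)\in\fh\,.
\ee
This condition is open and symmetric, and $\phi(y,x)=\phi(x,y)^*$ is gauge invariant. By uniqueness of the Bruhat decomposition, there are unique \emph{adapted frames} $g_{xy}\in g(x)U$ and $g_{yx}\in g(y)U$ with $g_{yx}=g_{xy}w_\phi$.

Let $a=g_{xy}^{-1}dg_{xy}$ and $b=g_{yx}^{-1}dg_{yx}$, so that $a+d\phi=w_\phi\,b\,w_\phi^{-1}$. By \eqref{bc}, $a_x,b_y\in F+\fb$ and $a_y,b_x\in\fn$. Hence $a_x+\partial_x\phi$ is strictly lower triangular and $a_y+E_\phi$ is lower triangular. This forces
\be\label{lax}
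a=(F-\partial_x\phi)\,dx-E_\phi\,dy\,.
\ee
This connection is flat if and only if
\be\label{toda}
\partial_x\partial_y\phi+\sum_ie^{\alpha_i(\phi)}h_i=0\,,
\ee
which is the Toda equation.

\subsection{The positive sector}\label{sec:pos}

Take three points $1,2,3$ that form positive pairs, and put
\be
\phi_j=\phi(j,j+1)\,,\qquad u_j=g_{j,j-1}^{-1}\,g_{j,j+1}\in U\,.
\ee
Going around the hexagon of frames $g_{13},g_{12},g_{21},g_{23},g_{32},g_{31}$ gives
\be\label{hex}
u_1w_{\phi_1}\,u_2w_{\phi_2}\,u_3w_{\phi_3}=1\,.
\ee
Following \cite{FG}, the triple is \emph{positive} if all $u_j$ lie in $U_{>0}$. Let $\cV$ be the space of positive triples modulo $G$, that is, of solutions of \eqref{hex} with $u_j\in U_{>0}$.

The \emph{positive sector} $\cP^+\subset\cP$ consists of the connections for which every cyclically ordered triple of distinct points of $\partial\tilde\Sigma$ is positive. It does not depend on $\Gamma$, and it is invariant under time evolution. We need three facts.

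\begin{itemize}
\item[(a)] If $(1,2)$ and $(1,3)$ are positive and $u_1\in U_{>0}$, then $(1,2,3)$ is positive. This is shown in Appendix \ref{app:conv}.

\item[(b)] If all triangles of one triangulation of a polygon are positive, then so are all cyclically ordered triples of its vertices. Indeed, let $(1,2,3)$ and $(1,3,4)$ be positive. Then $g_{14}^{-1}g_{12}=(g_{14}^{-1}g_{13})(g_{13}^{-1}g_{12})\in U_{>0}$, so $(1,2,4)$ is positive by (a). The same holds for $(3,4,2)$. Such flips connect all triangulations.

\item[(c)] If $(x,y)$ is positive for all $y\in[y_1,y_2]$, with $y_1<y_2$, then $(x,y_1,y_2)$ is positive. By \eqref{lax}, $g_{xy_2}^{-1}g_{xy_1}$ is an ordered exponential of $E_\phi$. The $e_i$ have non-negative entries in every exterior power, so the Dyson series of a minor has non-negative terms. One of them is positive unless the minor vanishes on all of $U$. Now apply (a).
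\end{itemize}

\noindent{\bf Criterion.} {\it A connection lies in $\cP^+$ as soon as, at $t=0$, the pairs \eqref{xy} and the corner triples $(x_1,x_2,x_3)$ are positive.}

\medskip
To see this, let $\hat g(\sigma)=g_{xy}$ along an edge. By \eqref{lax}, $\hat g^{-1}\hat g'=F-\partial_+\phi+E_\phi$. In every exterior power this matrix has non-negative off-diagonal entries. Therefore $T=\hat g(\sigma_1)^{-1}\hat g(\sigma_2)$ has positive principal minors for $\sigma_1\leq\sigma_2$. By Jacobi's formula for the minors of an inverse, the same is true for $\sigma_1>\sigma_2$. So $T\in Ue^{\fh}U^-$, where $U^-=wUw^{-1}$, and
\be
C\big(x(\sigma_1),y(\sigma_2)\big)\in U\,T\,e^{\fh}w\,U=U\,e^{\fh}w\,U\,.
\ee
All pairs across a strip are thus positive. By (c), so is every triangle with two vertices on one side of a strip and one on the other. Any three boundary points are vertices of a polygon triangulated by finitely many such triangles and corner triples. The criterion follows from (b).

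Since $\Gamma$ is compact, the criterion shows that $\cP^+$ is open in $\cP$. Appendix \ref{app:closed} shows that it is also closed. Positivity therefore selects whole connected components of the phase space.

\subsection{Action}

Convenient coordinates on $\cV$ are \cite{FG}
\be\label{z}
z_{abc}=\log\big|\det\big(g(1)^{[a]},\,g(2)^{[b]},\,g(3)^{[c]}\big)\big|\,,\qquad a+b+c=N,\quad a,b,c\geq0\,,
\ee
where $g^{[a]}$ denotes the first $a$ columns of $g$. The labels $p=(a,b,c)$ form a triangular lattice. The three corner values vanish, and the others identify $\cV$ with a vector space (Appendix \ref{app:conv}). The values on the sides are the $\phi_j$:
\be\label{ends}
\phi_1=-\sum_az_{a,N-a,0}\,h_a\,,\quad \phi_2=-\sum_az_{0,a,N-a}\,h_a\,,\quad \phi_3=-\sum_az_{N-a,0,a}\,h_a\,.
\ee
There remain $(N-1)(N-2)/2$ interior values, none for pure gravity.

Draw an arrow $p\to q$ when $q-p$ is $(1,-1,0)$, $(0,1,-1)$ or $(-1,0,1)$. Give it weight $m_{pq}=1$ if it lies in a side of the lattice, and $m_{pq}=2$ otherwise. Two adjacent unit triangles form a rhombus, with short diagonal $pq$ and long diagonal $rs$. Define
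\be\label{thW}
\theta=\sum_{p\to q}m_{pq}\,z_p\,\delta z_q\,,\qquad W=\sum_{\rm rhombi}e^{z_r+z_s-z_p-z_q}\,.
\ee

The fields of the reduced theory are an $\fh$-valued function $\phi(t,\sigma)$ on each closed edge and variables $z_p(t)$ at each vertex. Reversing an edge replaces $\phi$ by $\phi^*$. The end values of the three outgoing fields at a vertex are identified with the side variables by \eqref{ends}, and are varied freely. The action is
\be\label{S}
\boxed{\begin{aligned}
S=\frac{k}{4\pi}\int dt\,\Big\{&\sum_{\rm edges}\int d\sigma\Big[\tfrac12\tr\big(\dot\phi^2-\phi'^2\big)-4\sum_ie^{\alpha_i(\phi)}\Big]\\
&+\sum_{\rm vertices}\Big[\sum_{p\to q}m_{pq}\,z_p\dot z_q-2W(z)\Big]\Big\}.
\end{aligned}}
\ee
Its symplectic potential and energy are
\begin{align}
\Theta_\Gamma&=\kappa\sum_{\rm edges}\int d\sigma\,\tr(\dot\phi\,\delta\phi)+\kappa\sum_{\rm vertices}\theta\,,\\
H_\Gamma&=\kappa\sum_{\rm edges}\int d\sigma\Big[\tfrac12\tr\big(\dot\phi^2+\phi'^2\big)+4\sum_ie^{\alpha_i(\phi)}\Big]+2\kappa\sum_{\rm vertices}W\,.\label{HG}
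\end{align}
A connection in $\cP^+$ defines such fields for all $t$. On the edges we take $\phi(x,y)$ at the points \eqref{xy}. At the vertices we take the coordinates \eqref{z} of the triple $(x_1+t,x_2+t,x_3+t)$.

\medskip
\noindent{\bf Theorem.} {\it Let $N\geq2$, and let $\Sigma$ and $\Gamma$ be as in Section \ref{sec:graph}. This map is a bijection from $\cP^+$ onto the smooth solutions of the field equations of \eqref{S} on $\mathbb R\times\Gamma$. Under it, $\Omega=\delta\Theta_\Gamma$ and $H=H_\Gamma$. Moreover, every smooth solution on an open time interval extends uniquely to all times.}

\medskip
The next three subsections give the proof.

\subsection{Field equations}\label{sec:eom}

On the edges, \eqref{S} gives \eqref{toda}. For the vertices we use a group-theoretic form of \eqref{thW}. For Lie algebra valued one-forms on field space, write
\[
\langle\xi\wedge\zeta\rangle(\delta_1,\delta_2)=\tr\big[\xi(\delta_1)\zeta(\delta_2)-\xi(\delta_2)\zeta(\delta_1)\big].
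\]
Let $\xi_1,\dots,\xi_6$ be the forms $\delta g\,g^{-1}$ of the six frames of the hexagon, in cyclic order, and let $\chi(u)=\sum_iu_{i,i+1}$. Appendix \ref{app:vertex} proves that
\be\label{omega}
\omega\equiv-\sum_{s=1}^6\langle\xi_s\wedge\xi_{s+1}\rangle=\delta\theta\,,\qquad \sum_{j=1}^3\chi(u_j)=W\,.
\ee
The form $\omega$ is unchanged by a common field-dependent left multiplication of the frames, so it is defined on $\cV$.

Lift a path in $\cV$ to a path of frames, with velocities $\eta_s=\dot g\,g^{-1}$. Rearranging the sum gives
\[
\omega(\delta,\partial_t)=\sum_s\tr\big[(\eta_s+\eta_{s+1})(\xi_{s+1}-\xi_s)\big].
\]
Write $g_j=g_{j,j+1}$ and $X_j=g_j^{-1}\dot g_j$. The differences $\xi_{s+1}-\xi_s$ are $\Ad_{g_j}(u_j^{-1}\delta u_j)$ and $\Ad_{g_j}\delta\phi_j$. Since $\fn$ is orthogonal to $\fb$,
\be\label{contr}
\omega(\delta,\partial_t)=\sum_j\tr\big[2X_j\,u_j^{-1}\delta u_j+(2X_j+\dot\phi_j)\,\delta\phi_j\big].
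\ee
We also have $\delta\chi(u)=\tr(Fu^{-1}\delta u)$, and the edges contribute the end term $\sum_j\tr(\phi_j'\delta\phi_j)$ to $\delta S/\kappa$. The vertex equation $\omega(\delta,\partial_t)-2\delta W+\sum_j\tr(\phi_j'\delta\phi_j)=0$ thus reads
\be\label{EL}
\sum_j\tr\big[(X_j-F+\partial_+\phi_j)\,\beta_j\big]=0\,,\qquad \beta_j=u_j^{-1}\delta u_j+\delta\phi_j\in\fb\,.
\ee

The linearization of \eqref{hex} is $\sum_j\Ad_{g_j}\beta_j=0$. The map $(\beta_j)\mapsto\sum_j\Ad_{g_j}\beta_j$ is onto, because two opposite Borel subalgebras span the Lie algebra. Its kernel is therefore the tangent space of $\cV$. So \eqref{EL} holds for all variations if and only if there is a Lagrange multiplier $Z(t)$, necessarily unique, with
\be
X_j-F+\partial_+\phi_j-\Ad_{g_j}^{-1}Z\in\fb^\perp=\fn\qquad(j=1,2,3)\,.
\ee
A time-dependent left multiplication of the frames, unique up to a constant, sets $Z=0$.

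In that lift $X_{j+1}\in F+\fb$. The frame $g_{j+1,j}=g_jw_{\phi_j}$ differs from $g_{j+1}$ by an element of $U$, so $g_{j+1,j}^{-1}\dot g_{j+1,j}\in F+\fb$ as well. As in the derivation of \eqref{lax}, this fixes the $\fn$-component of $X_j$ to be $-E_{\phi_j}$. We conclude that {\it the vertex equation holds if and only if the path in $\cV$ has a lift with}
\be\label{junction}
g_j^{-1}\dot g_j=\big(F-\partial_+\phi_j-E_{\phi_j}\big)\big|_{\sigma=0}\qquad(j=1,2,3)\,,
\ee
{\it and this lift is unique up to a constant.}

The right-hand side of \eqref{junction} is the time component of \eqref{lax}. For a connection in $\cP^+$, the adapted frames provide such a lift. Hence every point of $\cP^+$ gives a solution.

\subsection{Completeness of the Wilson lines}

Conversely, take a smooth solution on $I\times\Gamma$, where $I$ is an open interval that we may assume to contain $0$. Lift it to $\tilde\Gamma$. On each edge the connection \eqref{lax} is flat, so it equals $\hat g^{-1}d\hat g$, with $\hat g$ unique up to a left constant. The frame $\hat g\,w_\phi$ plays the same role for the reversed edge.

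By \eqref{junction}, the three constants at a vertex can be chosen so that $\hat g_j(t,0)=g_j(t)$ for all $t\in I$. This leaves one common constant. Since $\tilde\Gamma$ is a tree, the choice can be made at all vertices at once, uniquely up to one overall constant. By this uniqueness, deck transformations act on the frames by left constants. These define a representation of $\pi_1(\Sigma)$.

Because $a_y\in\fn$, the coset $\hat g\,U$ is constant along the null lines $x={\rm const}$. At a corner we have $g_j=g_{j-1}w_{\phi_{j-1}}u_j$, so the cosets on two consecutive sides of a face agree there for all $t\in I$. On each face of $\tilde\Gamma$ they therefore define one function $g(x)U$. It is smooth, since every null line passes through the interior of an edge, and it obeys \eqref{bc} by \eqref{lax}.

We have built a point of $\cP$. Its adapted frames are the $\hat g$, so its fields are the given ones on $I$. By the criterion of Section \ref{sec:pos}, it lies in $\cP^+$. Any connection with these fields has adapted frames that solve the same gluing problem, so the point is unique. Finally, a point of $\cP^+$ gives a solution for all $t$. This proves the bijection and the last statement of the theorem.

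\subsection{Hamiltonian and symplectic form}

\subsubsection*{Hamiltonian}

Under $g\to gu$ with $u(x)\in U$, the density $\tr A_x^2$ changes by $2\partial_x\chi(u)$. At $t=0$, choose $u$ to be the transformation to the adapted frames along the strips. It is smooth on each side of a strip and jumps by $u_j$ at the corner $x_j$. Since $\chi(uu')=\chi(u)+\chi(u')$,
\be
\oint dx\,\tr A_x^2=\sum_{\rm sides}\int d\sigma\,\tr\big(F-\partial_+\phi+E_\phi\big)^2+2\sum_{\rm corners}\chi(u_j)\,.
\ee
The two sides of an edge contribute $\tr(\partial_\pm\phi)^2+2\sum_ie^{\alpha_i(\phi)}$. Adding them and using \eqref{omega} gives $H=H_\Gamma$.

\subsubsection*{Symplectic form}

First pull $A$ back by a degree-one map of $\Sigma$ that collapses a small boundary interval onto each corner. This leaves $\Omega$ unchanged and turns the triangles into hexagons. The tangential component of $\delta A$ on the boundary is still in $\fb$.

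A field-dependent gauge transformation with boundary values in $U$ shifts $\delta A$, up to conjugation, by $d_A\epsilon$ with $\epsilon|_{\partial\Sigma}\in\fn$. It changes $\Omega$ by boundary integrals of $\tr(\epsilon\,\delta A)$ and $\tr(\epsilon\,d_A\epsilon)$, which vanish since $\fn\perp\fb$. We may therefore use the adapted frames along the strips and interpolate within $U$ on the inserted intervals.

With $\xi=\delta g\,g^{-1}$ we have $\delta A=g^{-1}(d\xi)\,g$. By Stokes' theorem,
\be
\Omega=-\kappa\sum_{\rm pieces}\oint\langle\xi\wedge d\xi\rangle\,,
\ee
where the pieces are the strips and hexagons, each lifted to $\tilde\Sigma$. For an interior arc from $p$ to $q$, consider
\[
\int_p^q\langle\xi\wedge d\xi\rangle-\langle\xi(p)\wedge\xi(q)\rangle\,.
\]
It is odd under reversal of the arc. It is also invariant under $\xi\to\delta c\,c^{-1}+\Ad_c\,\xi$ for $c$ constant on $\tilde\Sigma$, so it does not depend on the lift. It therefore cancels between the two adjacent pieces, and each interior arc may be counted as $\langle\xi(p)\wedge\xi(q)\rangle$. On an inserted interval the same replacement is exact, because $d\xi$ lies in one isotropic subspace $\Ad_g\fn$. A hexagon thus contributes $\kappa\,\omega$.

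On a strip, let $\xi_+$ and $\xi_-$ belong to $g_{xy}$ and $g_{yx}$. Their difference is $\tau=\xi_--\xi_+=\Ad_{g_{xy}}\delta\phi$, and $\xi_+'=\Ad_{g_{xy}}\delta(E_\phi-\partial_+\phi)$. Integrating by parts,
\begin{align}
\oint\langle\xi\wedge d\xi\rangle
&=\int d\sigma\,\big[\langle\xi_+\wedge\xi_+'\rangle-\langle\xi_-\wedge\xi_-'\rangle\big]+\big[\langle\xi_+\wedge\xi_-\rangle\big]_{\rm ends}\nonumber\\
&=-\int d\sigma\,\langle\tau\wedge(2\xi_+'+\tau')\rangle
=\int d\sigma\,\langle\delta\phi\wedge\delta(2\partial_+\phi-\phi')\rangle\,.
\end{align}
Since $2\partial_+\phi-\phi'=\dot\phi$, we obtain
\be
\Omega=\kappa\sum_{\rm edges}\int d\sigma\,\langle\delta\dot\phi\wedge\delta\phi\rangle+\kappa\sum_{\rm vertices}\omega=\delta\Theta_\Gamma\,.
\ee
This completes the proof of the theorem.

\medskip
\noindent{\bf Comments}
\begin{itemize}
\item By \eqref{lax}, $A_x$ is locally equivalent to $F-\partial_+\phi$. The $W_N$ charges of the $n$ boundaries are therefore local in $\phi$, given by the Miura formula, and they pass smoothly through the vertices.
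\item Away from the vertices the Cauchy data can be changed arbitrarily. Local existence and finite propagation speed give a solution for a short time, and the theorem turns it into a point of $\cP^+$. There, the Wilson lines $\phi(\sigma)$ are independent commuting coordinates with conjugate momenta $\kappa\dot\phi(\sigma)$.
\item Different graphs for the same surface give canonically equivalent theories, since $\cP^+$, $\Omega$ and $H$ do not refer to $\Gamma$.
\end{itemize}

\section{Pure gravity}\label{sec:pure}

\subsection{Action}

For $N=2$ the first column of $g(x)$ spans a line in $\mathbb R^2$. A pair is positive when its two lines differ, and a triple is positive when its three lines are cyclically ordered. Positivity thus says that $\partial\tilde\Sigma$ is mapped to the boundary of the hyperbolic plane with its cyclic order preserved. Joining paired points by geodesics makes $\Sigma$ a hyperbolic surface with ideal boundary. So $\cP^+$ is the Teichm\"uller space of \cite{AM}, one chiral half of the phase space of multi-boundary black holes.

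Write $\phi={\rm diag}(\psi,-\psi)$, so that $\lambda\equiv e^{-\psi}=|C(x,y)_{21}|$. The action \eqref{S} becomes
\be\label{S2}
S=\frac{k}{2\pi}\int dt\Big\{\sum_{\rm edges}\int d\sigma\Big[\tfrac12(\dot\psi^2-\psi'^2)-2e^{2\psi}\Big]
+\sum_{\rm vertices}\sum_{j=1}^3\big[\psi_j\dot\psi_{j+1}-c_j\big]\Big\},
\ee
with $c_j=e^{\psi_j+\psi_{j-1}-\psi_{j+1}}$. As a check on Section \ref{sec:eom}, varying the end value $\psi_j$ directly gives
\be
\psi_j'+\dot\psi_{j+1}-\dot\psi_{j-1}=c_j+c_{j+1}-c_{j-1}\,.
\ee
These three equations are equivalent to $\partial_+\psi_j-\partial_-\psi_{j-1}=c_j$, as follows also from the diagonal part of \eqref{junction}.

The Virasoro charge in $A_x=L_-+\cL L_+$ is $\cL=\partial_+^2\lambda/\lambda$. The graph has total length $\pi n$, so \eqref{HG} and Jensen's inequality give
\be\label{bound}
H\geq k\,n\,\exp\big(-2\,\overline{\log\lambda}\big)\,,
\ee
where the bar is the average over $\Gamma$ at any fixed time.

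\subsection{Two asymptotic regions}

In \cite{HMR} the connection is globally defined on the annulus, with $A_\varphi=L_-+\cL L_+$ on the outer boundary and $A_\varphi=L_++{\cal M}L_-$ on the inner one. Setting $x=-\varphi$ and multiplying the frame by $w$ at the inner boundary gives \eqref{bc}.

All such connections are positive. The first column of $g$ turns counterclockwise with $\varphi$ at the outer boundary, and the second column turns clockwise at the inner one. The holonomy, lifted to the universal cover of $SL(2,\mathbb R)$, therefore advances every direction taken by the former and retards every direction taken by the latter. The two columns are never parallel, and the criterion applies. Moreover the holonomy is hyperbolic, since its displacement changes sign. The elliptic and parabolic reductions of \cite{HMR} can thus hold at one boundary, but not at both with these boundary conditions.

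Liouville theory on the circle hence describes this whole phase space, up to the center of $SL(2,\mathbb R)$. In terms of the chiral bosons $\Phi,\Psi$ and the Gauss variables $Y,V$ of \cite{HMR},
\be
\lambda=e^{(\Phi-\Psi)/2}\,(1-YV)\,,
\ee
which is the B\"acklund transformation. The static black hole, with $\cL={\cal M}=M/4$, is $\lambda=\frac{2}{\sqrt M}\cosh(\sqrt M\,t)$. At $t=0$ this reproduces the entry $2/\sqrt M$ of the radial Wilson line computed in \cite{HMR}, and it saturates \eqref{bound}.

\subsection{Three asymptotic regions}

Take the theta graph, with three edges of length $\pi$ and the same field on each. The edge equation is $\lambda\,\partial_+\partial_-\lambda-\partial_+\lambda\,\partial_-\lambda=1$. The vertex equations are $\lambda'=-1$ at $\sigma=0$ and $\lambda'=1$ at $\sigma=\pi$. They are solved by
\be
\lambda=\frac{2}{\sqrt M}\Big[\cosh\frac d2\,\cosh\big(\sqrt M\,t\big)+\sinh\frac d2\,\cosh\Big(\sqrt M\big(\sigma-\tfrac\pi2\big)\Big)\Big],
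\ee
provided that
\be
2\sinh\frac d2\,\sinh\frac{\pi\sqrt M}{2}=1\,.
\ee
All three boundaries have $\cL=M/4$. The last condition is the hyperbolic relation between the horizon length $2\pi\sqrt M$ and the distance $d$ between horizons in a symmetric pair of pants. Here it arises as the vertex equation. Evaluating \eqref{HG} as $t\to\infty$ gives $3kM/4$, in agreement with \eqref{OH}.

\section{Conclusions}\label{sec:con}

We have extended the reduction of \cite{HMR} from the annulus to any genus and any number of asymptotic regions, and from $\mathfrak{sl}(2,\mathbb R)$ to $\mathfrak{sl}(N,\mathbb R)$. The full theory is the sum of two copies of \eqref{S}, with opposite cyclic orders at the vertices. Boundary excitations, holonomies and twists are all encoded in gauge invariant fields with a local action. The symplectic form has constant coefficients in these fields, and the Hamiltonian is a sum of positive terms.

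The result is classical and concerns the positive sector. The disk, point particles and the other components of $\cP$ are not covered. As usual in the Chern-Simons formulation, large diffeomorphisms have not been gauged. They act by changing the embedding of $\Gamma$. A natural next step is to quantize \eqref{S2} and compare its states with Virasoro conformal blocks on $\Sigma$.

\appendix

\section{Conventions and total positivity}\label{app:conv}

The matrices $e_i$ and $f_i$ have a single unit entry, at $(i,i+1)$ and $(i+1,i)$ respectively. We set $h_i=[e_i,f_i]$ and $\alpha_i(\phi)=\tr(h_i\phi)$. For $N=2$, $L_+=e_1$ and $L_-=f_1$. The matrix $w$ has entries $w_{N+1-j,j}=(-1)^{j-1}$. Its lower left minors equal 1, it squares to 1 in $G$, and $we_iw^{-1}=-f_{N-i}$.

The set $U_{>0}$ consists of the $u\in U$ whose minors are all positive, apart from those that vanish on all of $U$. Its transpose is $U^-_{>0}$. For $u\in U$, let $[I]$ be the minor with rows $I$ and the last $|I|$ columns. We use the following standard results \cite{Lusztig,BFZ}.
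\begin{itemize}
\item[(i)] $U_{>0}$ is the set of products $\prod_se^{t_se_{i_s}}$ with $t_s>0$, along any reduced word of the longest permutation. It is a semigroup, normalized by $e^{\fh}$.
\item[(ii)] The logarithms of the minors $[a+1,\dots,a+b]$ with $a\geq0$, $b\geq1$ and $a+b<N$ identify $U_{>0}$ with $\mathbb R^{N(N-1)/2}$.
\item[(iii)] $U^-_{>0}\,B=U_{>0}\,w\,B$, where $B$ is the upper triangular subgroup (Theorem 8.7 of \cite{Lusztig}).
\end{itemize}

Let $v\in U^-_{>0}$. Its lower left minors are positive, so $v=u\,w_\phi\,u'$ with $\phi\in\fh$ and $u,u'\in U$. By (iii), $u\in U_{>0}$. Reflection in the antidiagonal reverses products and preserves $U_{>0}$ and $U^-_{>0}$, so $u'\in U_{>0}$ too.

If $u_1\in U_{>0}$, then (i) shows that $w_{\phi_1}^{-1}u_1^{-1}w_{\phi_3}^{-1}\in U^-_{>0}\,e^{\fh}$. It is thus of the form $u_2w_{\phi_2}u_3$ with $u_2,u_3\in U_{>0}$. This proves fact (a), and shows that $(\phi_1,\phi_3,u_1)$ parametrize $\cV$. Setting $g_{13}=1$ in \eqref{z} gives
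\be\label{minor}
e^{z_{abc}}=[a+1,\dots,a+b]\;e^{z_{N-b,b,0}+z_{N-c,0,c}}\,,
\ee
where the minor is that of $u_1$. By (ii), the $z_{abc}$ are global coordinates on $\cV$.

\section{The positive sector is closed}\label{app:closed}

Let $\rho\in\fh$ satisfy $\alpha_i(\rho)=1$ for all $i$. For any connection obeying \eqref{bc},
\[
s^{\rho}\,C(x,x+s)\,s^{-\rho}\to e^F\in U^-_{>0}\qquad\text{as }s\to0^+.
\]
Distinct nearby points therefore always form positive pairs.

Let $A$ be a limit of positive connections, and write $u(x;y,z)=g_{xz}^{-1}g_{xy}$. Given $x\neq y$, choose $x_\pm$ so close to $x$ that $(x,x_\pm)$ are positive for $A$ and $x,x_+,y,x_-$ are cyclically ordered. For the approximating connections,
\be
u(x;x_+,x_-)=u(x;y,x_-)\,u(x;x_+,y)\,.
\ee
The left-hand side converges. The two factors have non-negative entries and unit diagonal, so they are bounded by it. Hence $g_{xy}$ converges along a subsequence. Since $g_{xy}^{-1}g(y)$ stays in the closed set $e^{\fh}wU$, the pair $(x,y)$ is positive for $A$.

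For a cyclically ordered triple, take $y'$ just after $y$ and write $u(x;y,z)=u(x;y',z)\,u(x;y,y')$. For $A$, the first factor has non-negative minors by continuity, and the second is in $U_{>0}$ by (c). The product is in $U_{>0}$ by the Cauchy-Binet formula. So $A\in\cP^+$.

\section{The vertex terms in coordinates}\label{app:vertex}

We prove \eqref{omega}. The second identity is due to \cite{GS}, and formulas of the first type appear in \cite{FG,AMal}. We derive both here, because their relative normalization is essential.

The form $\omega$ is closed. By the Polyakov-Wiegmann identity, $\delta\omega$ is proportional to the sum of $\tr(M^{-1}\delta M)^3$ over the six factors $M$ in \eqref{hex}, and each term vanishes. The vector fields in the kernel of $\omega-\delta\theta$ are therefore closed under brackets.

Work on the space of positive triples in $(G/U)^3$. With points 2 and 3 fixed, point 1 is parametrized by $g_{12}$, which varies by right multiplication with lower triangular matrices. Their Lie algebra is generated by $\fh$ and the $f_i$. By cyclic symmetry, it is enough to compare the contractions of $\omega$ and $\delta\theta$ with the motions $X_1\in\fh$ and $X_1=f_i$. For these motions $X_2=0$ and $X_3\in\fn$. We use \eqref{contr}, which relies only on the definition of $\omega$, and
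\be\label{dth}
\delta\theta(\delta,\partial_t)=\sum_{p\to q}m_{pq}\,(\delta z_p\,\dot z_q-\dot z_p\,\delta z_q)\,.
\ee

\paragraph{The motion $X_1=D\in\fh$.} Here $\dot\phi_1=\dot\phi_3^*=-D$ and $\dot\phi_2=0$, so
\be
\omega(\delta,\partial_t)=\tr\big[D\,(\delta\phi_1-\delta\phi_3^*)\big]=\sum_a\alpha_a(D)\,\big(\delta z_{a,0,N-a}-\delta z_{a,N-a,0}\big).
\ee
On the other hand, $\dot z_{abc}=d_a\equiv D_{11}+\dots+D_{aa}$. In \eqref{dth} the coefficient of $\delta z_p$ cancels for interior $p$ and on the side $a=0$. It equals $2d_a-d_{a-1}-d_{a+1}=\alpha_a(D)$ on the side $b=0$, and the opposite on the side $c=0$. The two contractions agree.

\paragraph{The motion $X_1=f_i$.} Put $l=N-i$ and $\chi_i=(u_1)_{i,i+1}$, and abbreviate
\[
P_c=z_{i,l-c,c}\,,\quad S_c=z_{i+1,l-1-c,c}\,,\quad T_c=z_{i-1,l+1-c,c}\,,\quad R_c=e^{S_c+T_{c+1}-P_c-P_{c+1}}\,.
\]
The $R_c$ with $0\leq c<l$ are the terms of $W$ whose short diagonal lies in the row $a=i$.

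Only the $P_c$ move, and $\dot P_0=0$ because $\dot\phi_1=0$. With $g_{13}=1$ at the initial time and $b=l-c$, differentiating \eqref{z} gives
\be
\dot P_c=\chi_i-r_b\,,\qquad r_0=0\,,\qquad r_b=\frac{[i,i+2,\dots,i+b]}{[i+1,i+2,\dots,i+b]}\,.
\ee
The three-term Pl\"ucker relation and \eqref{minor} then give
\be
\dot P_{c+1}-\dot P_c=r_b-r_{b-1}=\frac{[i+2,\dots,i+b]\;[i,\dots,i+b-1]}{[i+1,\dots,i+b]\;[i+1,\dots,i+b-1]}=R_c\,.
\ee
Hence $\chi_i=\dot P_l=\sum_cR_c$. Summing over $i$ and over the three corners proves the second identity in \eqref{omega}.

Since $\dot\phi_3^*=-\chi_ih_i$ and $\dot\phi_2=0$, equation \eqref{contr} gives
\be\label{last}
\omega(\delta,\partial_t)=2\,\delta\chi_i+\chi_i\,\delta\big(2P_l-S_{l-1}-T_{l+1}\big).
\ee
In \eqref{dth}, the coefficient of $\dot P_c$ is $2\,\delta\log(R_{c-1}/R_c)$ for $0<c<l$. The coefficient of $\dot P_l$ is $2\,\delta\log R_{l-1}+\delta(2P_l-S_{l-1}-T_{l+1})$. Summation by parts turns the logarithmic terms into $2\sum_cR_c\,\delta\log R_c=2\,\delta\chi_i$. So \eqref{dth} equals \eqref{last}, and $\omega=\delta\theta$.

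\begin{thebibliography}{99}
\bibitem{BH} J.~D.~Brown and M.~Henneaux, Commun. Math. Phys. {\bf 104} (1986) 207.
\bibitem{CS} A.~Ach\'ucarro and P.~K.~Townsend, Phys. Lett. B {\bf 180} (1986) 89; E.~Witten, Nucl. Phys. B {\bf 311} (1988) 46.
\bibitem{CHD} O.~Coussaert, M.~Henneaux and P.~van Driel, Class. Quant. Grav. {\bf 12} (1995) 2961.
\bibitem{HMR} M.~Henneaux, W.~Merbis and A.~Ranjbar, ``Asymptotic dynamics of AdS$_3$ gravity with two asymptotic regions,'' arXiv:1912.09465.
\bibitem{CJ} W.~Z.~Chua and Y.~Jiang, ``Hartle-Hawking state and its factorization in 3d gravity,'' arXiv:2309.05126.
\bibitem{MNR} W.~Merbis, T.~Neogi and A.~Ranjbar, ``Asymptotic dynamics of three dimensional supergravity and higher spin gravity revisited,'' arXiv:2304.06761.
\bibitem{MB} S.~\AA minneborg, I.~Bengtsson, D.~Brill, S.~Holst and P.~Peld\'an, Class. Quant. Grav. {\bf 15} (1998) 627; K.~Skenderis and B.~C.~van Rees, arXiv:0912.2090.
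\bibitem{KP} J.~Kim and M.~Porrati, arXiv:1508.03638; A.~Maloney, arXiv:1508.04079.
\bibitem{AM} A.~Alekseev and E.~Meinrenken, ``Symplectic geometry of Teichm\"uller spaces for surfaces with ideal boundary,'' arXiv:2401.03029.
\bibitem{KM} A.~Khazaeipoul and E.~Meinrenken, ``Symplectic geometry of projective structures on surfaces with boundary,'' arXiv:2601.09662.
\bibitem{Feher} L.~Feh\'er, L.~O'Raifeartaigh, P.~Ruelle, I.~Tsutsui and A.~Wipf, Phys. Rept. {\bf 222} (1992) 1.
\bibitem{Penner} R.~C.~Penner, Commun. Math. Phys. {\bf 113} (1987) 299; J. Diff. Geom. {\bf 35} (1992) 559.
\bibitem{FG} V.~Fock and A.~Goncharov, ``Moduli spaces of local systems and higher Teichm\"uller theory,'' Publ. Math. IH\'ES {\bf 103} (2006) 1.
\bibitem{GS} A.~Goncharov and L.~Shen, ``Geometry of canonical bases and mirror symmetry,'' arXiv:1309.5922.
\bibitem{AMal} A.~Yu.~Alekseev and A.~Z.~Malkin, arXiv:hep-th/9312004; M.~Bertola and D.~Korotkin, ``Extended Goldman symplectic structure in Fock-Goncharov coordinates,'' arXiv:1910.06744.
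\bibitem{OCA} M.~Oshikawa, C.~Chamon and I.~Affleck, ``Junctions of three quantum wires,'' arXiv:cond-mat/0509675.
\bibitem{CZ} E.~Corrigan and C.~Zambon, ``Integrable defects at junctions within a network,'' arXiv:2006.14447.
\bibitem{HS} M.~Henneaux and S.-J.~Rey, arXiv:1008.4579; A.~Campoleoni, S.~Fredenhagen, S.~Pfenninger and S.~Theisen, arXiv:1008.4744.
\bibitem{DS} V.~G.~Drinfeld and V.~V.~Sokolov, J. Sov. Math. {\bf 30} (1985) 1975.
\bibitem{Lusztig} G.~Lusztig, ``Total positivity in reductive groups,'' in {\it Lie Theory and Geometry}, Progr. Math. {\bf 123} (1994) 531.
\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, ``Parametrizations of canonical bases and totally positive matrices,'' Adv. Math. {\bf 122} (1996) 49.
\end{thebibliography}

\end{document}
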